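\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{de}[thm]{Definition}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\wh}{\widehat}

\title{The greatest regular subalgebra of the measure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wiener's lemma fails in the measure algebra $M(G)$ of every non-discrete locally compact Abelian group. We determine the measures for which it holds on every subset of the dual group. They are the measures $\mu$ such that every compact set $E$ with $|\mu|(E)>0$ contains a point $x$ for which $\delta_x\ast|\mu|_E^m$ and $|\mu|_E^n$ are not mutually singular for some convolution exponents $m,n$. We prove that the same condition describes the decomposable convolution operators on $L^1(G)$ and the greatest regular subalgebra of $M(G)$. In particular, the latter coincides with the Apostol algebra of $M(G)$ for every $G$. The main tool is a theorem of Minlos type for arbitrary dual groups.
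\end{abstract}
\maketitle

\section{Introduction}

We begin with notation; see \cite{r} and \cite{gm} for background. Let $G$ be a locally compact Abelian group with dual $\Gamma$, which we write multiplicatively. Let $M(G)$ be the convolution algebra of complex regular Borel measures on $G$, and let $\triangle$ be its Gelfand space. We regard $\Gamma$ as a subset of $\triangle$ by putting $\wh\mu(\gamma)=\int\gamma\,d\mu$. Powers of measures are convolution powers, with $\mu^0=\delta_0$. The restriction of $\mu$ to $E$ is $\mu_E$, and the involution is $\mu\mapsto\widetilde\mu$. The symbols $M_d(G)$, $M_0(G)$ and $M_{00}(G)$ denote the discrete measures, the measures whose transforms vanish at infinity on $\Gamma$, and the measures whose Gelfand transforms vanish on $\triangle\setminus\Gamma$.

Every $\varphi\in\triangle$ is a generalized character \cite[Chapter 5]{gm}. This means that there are functions $\varphi_\mu$ in the unit ball of $L^\infty(|\mu|)$ such that
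\[
\varphi(\nu)=\int\varphi_\mu\,d\nu\quad(\nu\ll\mu),\qquad
\varphi_{\mu\ast\nu}(x+y)=\varphi_\mu(x)\varphi_\nu(y)\quad \mu\times\nu\text{-a.e.}\quad(\mu,\nu\ge0).
\]
Besides the Gelfand topology, $\triangle$ carries the weaker hull-kernel topology. Its closed sets are the common zero sets of families of Gelfand transforms. A commutative Banach algebra is \emph{regular} if the two topologies on its Gelfand space agree.

A measure has a \emph{natural spectrum} if $\sigma(\mu)=\overline{\wh\mu(\Gamma)}$. On a non-discrete group some measures do not; this is the Wiener--Pitt phenomenon. Moreover, the measures which do are not closed under addition, by the work of Zafran \cite{z}, Hatori \cite{h} and Hatori and Sato \cite{hs}. One therefore looks for canonical \emph{algebras} of measures with a natural spectrum. Ohrysko and Wojciechowski \cite{ow1,ow2} studied the algebra of spectrally reasonable measures, whose addition preserves the naturality of the spectrum. They found that it is $M_{00}(\mathbb T)\oplus\mathbb C\delta_0$ on the circle and only $\mathbb C\delta_0$ on the line.

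Two other such algebras come from local spectral theory. An operator $T$ on a Banach space $X$ is \emph{decomposable} if for every open cover $\mathbb C=U_1\cup U_2$ there are closed invariant subspaces with $X=X_1+X_2$ and $\sigma(T|_{X_j})\subset U_j$. Colojoar\u a and Foia\c s \cite{cf} asked whether convolution by a measure is always decomposable on $L^1(G)$. Albrecht \cite{a} and Eschmeier \cite{e} observed that the Wiener--Pitt phenomenon rules this out. Albrecht also showed that $M(G)$ has a greatest closed regular subalgebra.

\begin{de}
The greatest closed regular subalgebra of $M(G)$ is denoted by $\Reg M(G)$. The Apostol algebra $\Dec M(G)$ is the set of measures whose Gelfand transforms are hull-kernel continuous on $\triangle$.
\end{de}

These algebras were studied by Laursen and Neumann \cite{n,ln1}, and the theory is presented in \cite[Chapter 4]{ln2}. It is known that
\[
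M_d(G)+M_{00}(G)\subset\Reg M(G)\subset\Dec M(G),
\]
and that both algebras meet $M_0(G)$ exactly in $M_{00}(G)$. Two questions arise from this work: which measures belong to these algebras, and are the algebras equal? To our knowledge both have remained open, even for the circle. We answer them for all groups.

\begin{de}\label{def}
The coupling group of a positive measure $\lambda$ is
\[
K(\lambda)=\{x\in G:\ \delta_x\ast\lambda^m\not\perp\lambda^n\text{ for some }m,n\ge0\}.
\]
A measure $\mu\in M(G)$ is self-coupling if every compact set $E$ with $|\mu|(E)>0$ meets $K(|\mu|_E)$.
\end{de}

The name comes from the theory of random walks, where the variant with $m=n$ describes the starting points that admit a successful exact coupling \cite{mu}.

\begin{thm}\label{main}
Let $G$ be a locally compact Abelian group and let $\mu\in M(G)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mu\in\Reg M(G)$.
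\item[(b)] $\mu\in\Dec M(G)$.
\item[(c)] The operator $f\mapsto\mu\ast f$ is decomposable on $L^1(G)$.
\item[(d)] If $z\in\mathbb C$, $A\subset\Gamma$ and $\inf_A|\wh\mu-z|>0$, then $1/(\wh\mu-z)$ agrees on $A$ with a Fourier--Stieltjes transform.
\item[(e)] $\mu$ is self-coupling.
\end{enumerate}
\end{thm}

For $A=\Gamma$, condition (d) says that $\mu$ has a natural spectrum. The implication (a)$\Rightarrow$(b) and the equivalence of (b), (c) and (d) belong to the existing theory, and we include their short proofs below. The new statements are (e)$\Leftrightarrow$(b) and (b)$\Rightarrow$(a). We prove (e)$\Rightarrow$(b) in Section \ref{s2}. The converse is the hardest step and rests on the theorem of Minlos type proved in Section \ref{s3}. Section \ref{s4} completes the proof. In Section \ref{s5} we use the criterion to show that $\Reg M(G)\ne M_d(G)+M_{00}(G)$ for the circle and the line.

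A closed subspace of $M(G)$ is an \emph{$L$-subspace} if together with $\mu$ it contains every $\nu\ll\mu$. Trigonometric polynomials are dense in $L^1(|\mu|)$, which gives the following standard fact (see \cite[Section 1]{ow2}).

\begin{fact}\label{L}
A closed subspace of $M(G)$ which is invariant under the automorphisms $\mu\mapsto\gamma\mu$, $\gamma\in\Gamma$, is an $L$-subspace.
\end{fact}

\begin{prop}\label{basic}
Write $D=\Dec M(G)$.
\begin{enumerate}
\item If $\varphi(\nu)=\psi(\nu)$ for all $\varphi,\psi\in\triangle$ which agree on $D$, then $\nu\in D$. In particular, $D$ is a closed unital subalgebra which contains the inverses of its invertible elements.
\item $D$ is invariant under all unital endomorphisms of $M(G)$. In particular, it is an $L$-subspace.
\item If $\mu\in D$ and $F_0,F_1\subset\mathbb C$ are disjoint closed sets, then there is $\nu\in M(G)$ such that $\varphi(\nu)=j$ whenever $\varphi(\mu)\in F_j$.
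\item In Theorem \ref{main}, (a)$\Rightarrow$(b)$\Leftrightarrow$(c)$\Leftrightarrow$(d).
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $\Theta(\varphi)=(\varphi(\mu))_{\mu\in D}$ into $\mathbb C^D$ is continuous for both topologies. For the Gelfand topology it is a quotient map onto its image. Hence $\wh\nu$ is a continuous function of $\Theta$.

(2) If $\Phi$ is a unital endomorphism, then $\varphi\mapsto\varphi\circ\Phi$ is hull-kernel continuous.

(3) The two preimages are disjoint hulls, so the sum of their kernels is $M(G)$.

(4) Restriction to a unital subalgebra is hull-kernel continuous. This gives (a)$\Rightarrow$(b).

Let $\operatorname{cl}A$ denote the hull-kernel closure of $A\subset\Gamma$. It is the Gelfand space of the quotient of $M(G)$ by the kernel of $A$. Thus (d) says that $\wh\mu(\operatorname{cl}A)\subset\overline{\wh\mu(A)}$ for all $A\subset\Gamma$, and this follows from (b). Conversely, assume (d). Let $F\subset\mathbb C$ be closed and let $z=\varphi(\mu)$ be at distance $2d>0$ from $F$. Put $A=\{\gamma:|\wh\mu(\gamma)-z|\ge d\}$. By the uniqueness theorem, $\triangle=\operatorname{cl}A\cup\operatorname{cl}(\Gamma\setminus A)$. Hence $\operatorname{cl}A$ contains $\wh\mu^{-1}(F)$ but not $\varphi$, which proves (b).

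Assume (b) and (d). Given an open cover $U_1,U_2$, choose closed sets $F_j\subset U_j$ whose interiors cover $\mathbb C$. Let $X_j$ consist of all $f\in L^1(G)$ such that $\wh f(\gamma)=0$ whenever $\wh\mu(\gamma)\notin F_j$. Then $X_1+X_2=L^1(G)$ by (3), and the spectrum on $X_j$ lies in $F_j$ by (d).

Finally, assume (c). It suffices to prove (d) for the open set $A=\{\gamma:|\wh\mu(\gamma)-z|>d\}$. Take $U_1=\{w:|w-z|<d\}$ and $U_2=\mathbb C\setminus\{z\}$. The transforms of the elements of $X_1$ vanish on $A$. By the open mapping theorem, a bounded approximate identity can be written as $f_\alpha+(\mu-z\delta_0)\ast g_\alpha$ with $f_\alpha\in X_1$ and $(g_\alpha)$ bounded. Then $\wh g_\alpha\to1/(\wh\mu-z)$ locally uniformly on $A$, and any weak$^\ast$ cluster point of $(g_\alpha)$ is the required measure.
\end{proof}

Throughout the paper, for a probability measure $\lambda$ we put
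\[
d_\lambda(\gamma)=\|1-\gamma\|_{L^2(\lambda)}=\bigl(2-2\re\wh\lambda(\gamma)\bigr)^{1/2},\qquad V_\lambda(r)=\{\gamma\in\Gamma:d_\lambda(\gamma)\le r\}.
\]
Note that $d_\lambda(\overline\gamma)=d_\lambda(\gamma)$ and $d_\lambda(\gamma\gamma')\le d_\lambda(\gamma)+d_\lambda(\gamma')$.

\section{Self-coupling measures}\label{s2}

Our aim here is the implication (e)$\Rightarrow$(b). For a probability measure $\lambda$ put
\[
\pi_t=\exp\bigl(t(\lambda-\delta_0)\bigr),\qquad e_t(x)=\|\delta_x\ast\pi_t-\pi_t\|\qquad(t>0).
\]
The function $e_t$ is lower semicontinuous, and it decreases as $t$ grows. For every probability measure $\beta$ and every $\psi\in\triangle$ we have
\begin{equation}\label{inv}
|\psi(\beta)-1|\,|\psi(\pi_t)|\le\|\beta\ast\pi_t-\pi_t\|\le\int e_t\,d\beta .
\end{equation}
The first lemma is a form of the classical zero-two law.

\begin{lem}\label{zt}
We have $K(\lambda)=\{x:e_t(x)<2\text{ for some }t\}=\{x:e_t(x)\to0\}$. In particular, $K(\lambda)$ is a Borel subgroup of $G$. A measure $\mu$ is self-coupling if and only if every probability measure $\lambda\ll\mu$ is carried by $K(\lambda)$.
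\end{lem}

\begin{proof}
The first equality is clear. If $x\in K(\lambda)$, then there is a non-zero measure $\alpha\ge0$ with $\alpha\le\pi_1$ and $\delta_x\ast\alpha\le\pi_1$. Thus $\pi_1=\alpha\ast\frac12(\delta_0+\delta_x)+\beta$ with $\beta\ge0$. Expand $\pi_1^n$ by the binomial formula. Since $\|(\delta_0-\delta_x)\ast2^{-k}(\delta_0+\delta_x)^k\|\to0$, we get $e_n(x)\to0$.

For the last statement, note that $\lambda'\ll\lambda$ implies $K(\lambda')\subset K(\lambda)$. If $\lambda\ll\mu$ is not carried by $K(\lambda)$, choose a compact set $E\subset G\setminus K(\lambda)$ with $0\ne|\mu|_E\ll\lambda$. Then $E$ misses $K(|\mu|_E)$. The other direction is immediate.
\end{proof}

We next identify generalized characters on the coupling group.

\begin{lem}\label{char}
Let $\lambda$ be a probability measure and let $\varphi\in\triangle$ satisfy $\varphi_\lambda\ne0$ $\lambda$-a.e.
\begin{enumerate}
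\item If $\rho\ge0$ is carried by $K(\lambda)$, then $\varphi_\rho(x)=\varphi(\delta_x)$ for $\rho$-a.e.\ $x$.
\item If $\lambda$ is carried by $K(\lambda)$, then $\inf_{\gamma\in\Gamma}\|\gamma\varphi_\lambda-1\|_{L^2(\lambda)}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be a Borel version of $\varphi_{\pi_1+\rho\ast\pi_1}$. Then $f\ne0$ $\pi_1$-a.e. For $\rho$-a.e.\ $x$ we have $x\in K(\lambda)$ and $f(x+y)=\varphi_\rho(x)f(y)$ for $\pi_1$-a.e.\ $y$. For such an $x$ take $\alpha$ as in the previous proof and put $\beta=\overline f\alpha$. Then $\varphi(\beta)\neq0$ and
\[
\varphi(\delta_x)\varphi(\beta)=\varphi(\delta_x\ast\beta)=\int f(x+y)\,d\beta(y)=\varphi_\rho(x)\varphi(\beta).
\]

(2) By (1), $\varphi_\lambda$ is unimodular, and hence so is $\varphi_{\pi_t}$. Choose a probability density $k\in L^1(G)$ such that $h=(\varphi_{\pi_t}\pi_t)\ast k$ has norm at least $1/2$. The map $\nu\mapsto\varphi_\nu\nu$ is a contractive endomorphism of $M(G)$, so $\|\varphi(\delta_x)\delta_x\ast h-h\|_1\le e_t(x)$. The Mazur map $S(z)=z/\sqrt{|z|}$ satisfies $|S(z)-S(w)|^2\le2|z-w|$. Plancherel's theorem for $g=S\circ h$, together with (1), gives
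\[
\int_\Gamma\|\gamma\varphi_\lambda-1\|^2_{L^2(\lambda)}|\wh g(\gamma)|^2\,d\gamma=\int\|\varphi(\delta_x)\delta_x\ast g-g\|_2^2\,d\lambda(x)\le2\int e_t\,d\lambda .
\]
The right-hand side tends to $0$ as $t\to\infty$, while $\|\wh g\|_2^2\ge1/2$.
\end{proof}

Square roots also produce measures with small Fourier support.

\begin{lem}\label{pos}
Let $\lambda$ be a probability measure carried by $K(\lambda)$ and let $r>0$. There is a probability measure $\rho$ carried by $K(\lambda)$ such that $\wh\rho=0$ on $\Gamma\setminus V_\lambda(r)$.
\end{lem}

\begin{proof}
Put $a_s=\int e_s\,d\lambda$, so that $a_s\to0$. Let $(k_\alpha)$ be an approximate identity of probability densities with supports shrinking to $0$, and let $g_{s,\alpha}=(\pi_s\ast k_\alpha)^{1/2}$. Then
\begin{equation}\label{pl}
\int_\Gamma d_\lambda^2\,|\wh g_{s,\alpha}|^2=\int\|\delta_x\ast g_{s,\alpha}-g_{s,\alpha}\|_2^2\,d\lambda(x)\le a_s .
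\end{equation}
Fix $t$ with $a_t\le r^2/16$ and put $w=\max(0,1-2d_\lambda/r)$. By \eqref{pl}, $\|w\wh g_{t,\alpha}\|_2\ge1/2$. Let $F_\alpha$ be the function $w\wh g_{t,\alpha}$ normalized in $L^2(\Gamma)$. The positive definite function $p_\alpha(u)=\langle F_\alpha(u\,\cdot),F_\alpha\rangle$ vanishes off $V_\lambda(r)$, and
\[
\bigl(2-2\re p_\alpha(u)\bigr)^{1/2}=\|F_\alpha(u\,\cdot)-F_\alpha\|_2\le2\|(u-1)g_{t,\alpha}\|_2+4d_\lambda(u)/r .
\]
Here $\|(u-1)g_{t,\alpha}\|_2\to d_{\pi_t}(u)$, and $d_{\pi_t}^2\le(t+t^2)d_\lambda^2$ because $d_{\lambda^n}\le nd_\lambda$. Hence a pointwise cluster point of $(p_\alpha)$ is continuous. By Bochner's theorem it is the transform of a probability measure $\rho$. This transform vanishes off $V_\lambda(r)$, and $d_\rho\le Cd_\lambda$ for some constant $C$.

It remains to locate $\rho$. The equality in \eqref{pl} also holds with $\rho$ in place of $\lambda$. Thus $\int\|\delta_x\ast g_{s,\alpha}-g_{s,\alpha}\|_2^2\,d\rho\le C^2a_s$, and the Cauchy--Schwarz inequality gives
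\[
\int\|(\delta_x\ast\pi_s-\pi_s)\ast k_\alpha\|_1\,d\rho(x)\le2C\sqrt{a_s}.
\]
Passing to the limit in $\alpha$, we obtain the same bound for the $\rho$-integral of the function $x\mapsto\max_j|\int f_j\,d(\delta_x\ast\pi_s-\pi_s)|$, for any finite family $(f_j)$ in the unit ball of $C_0(G)$. These continuous functions form a directed family with supremum $e_s$. Since $\rho$ is regular, $\int e_s\,d\rho\le2C\sqrt{a_s}\to0$. So $\rho$ is carried by $K(\lambda)$.
\end{proof}

We shall use the following classical fact \cite[Theorem 2.6.3]{r}. For every $\varepsilon>0$ there are $a>0$ and numbers $c_n$ such that
\begin{equation}\label{wd}
\sum_{n\in\mathbb Z}|c_n|\le\varepsilon,\qquad 1-z=\sum_{n\in\mathbb Z}c_nz^n\quad\text{whenever }|z|=1,\ |1-z|\le a .
\end{equation}

\begin{lem}\label{bern}
Let $\lambda,\beta$ be probability measures with $\beta$ carried by $K(\lambda)$, and let $\varepsilon>0$. There are $r>0$ and $\tau\in M(G)$ with $\|\tau\|\le\varepsilon$ and $\wh\tau=1-\wh\beta$ on $V_\lambda(r)$. If $\beta\in\Dec M(G)$, then we can take $\tau\in\Dec M(G)$.
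\end{lem}

\begin{proof}
Use \eqref{wd} with $\varepsilon/2$. Choose $t$ such that $E=\{e_t\le a/2\}$ satisfies $\beta(G\setminus E)\le\varepsilon/4$. For small $r$ we have $|\wh\pi_t|=\exp(-td_\lambda^2/2)\ge1/2$ on $V_\lambda(r)$. By \eqref{inv} applied to $\delta_x$, it follows that $|1-\gamma(x)|\le a$ for $x\in E$ and $\gamma\in V_\lambda(r)$. Let $\Phi_n$ be the endomorphism of $M(G)$ induced by $x\mapsto nx$, and put
\[
\tau=\sum_nc_n\Phi_n(\beta_E)+\beta(G\setminus E)\delta_0-\beta_{G\setminus E}.
\]
This measure has the required norm and transform. The last claim follows from Proposition \ref{basic}.
\end{proof}

\begin{de}
A bump of width $\varepsilon$ for $\lambda$ is a measure $k$ such that, for some $\varepsilon'>0$ and all $\psi\in\triangle$,
\[
\psi(k)=1\ \text{ if }|\psi(\lambda)-1|<\varepsilon',\qquad\psi(k)=0\ \text{ if }|\psi(\lambda)-1|>\varepsilon .
\]
\end{de}

\begin{prop}\label{bump}
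Let $\lambda$ be a probability measure carried by $K(\lambda)$ and let $\varepsilon>0$. There is $r>0$ with the following property. If $\rho$ is a probability measure carried by $K(\lambda)$ and $\wh\rho=0$ on $\Gamma\setminus V_\lambda(r)$, then
\begin{enumerate}
\item $\psi(\rho)=0$ whenever $\psi\in\triangle$ and $|\psi(\lambda)-1|>\varepsilon$;
\item there is a bump of width $\varepsilon$ for $\lambda$, which lies in $\Dec M(G)$ if $\rho$ does.
\end{enumerate}
In particular, $\lambda$ has bumps of every width.
\end{prop}

\begin{proof}
Take $r$ and $\tau$ from Lemma \ref{bern} with $\beta=\lambda$. Then $(\delta_0-\lambda)\ast\rho=\tau\ast\rho$, which gives (1).

Apply Lemma \ref{bern} again, now with $\beta=\rho$. We get $r'>0$ and $\tau'$ with $\|\tau'\|<1$ and $\wh{\tau'}=1-\wh\rho$ on $V_\lambda(r')$. The measure $k=\rho\ast(\delta_0-\tau')^{-1}$ vanishes where required, by (1), and $\wh k=1$ on $V_\lambda(r')$. Let $\rho'$ be given by Lemma \ref{pos} for $r'$. Then $k\ast\rho'=\rho'$. Fix $t$ with $\int e_t\,d\rho'\le1/4$. If $\psi(\lambda)$ is close enough to $1$, then $|\psi(\pi_t)|\ge1/2$. In that case $\psi(\rho')\ne0$ by \eqref{inv}, and so $\psi(k)=1$.
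\end{proof}

\begin{prop}\label{sep}
Let $\mu$ be self-coupling and let $\varphi,\psi\in\triangle$ satisfy $\varphi(\mu)\ne\psi(\mu)$. After interchanging $\varphi$ and $\psi$ if necessary, there are a probability measure $\lambda\ll\mu$ and $\varepsilon>0$ with the following property. For every bump $k$ of width $\varepsilon$ for $\lambda$ there is $\gamma\in\Gamma$ such that
\[
\varphi\in\{\chi\in\triangle:|\chi(\gamma\lambda)-1|<\varepsilon'\},\qquad\psi\in\{\chi\in\triangle:|\chi(\gamma\lambda)-1|>\varepsilon\}.
\]
The Gelfand transform of $\gamma k$ equals $1$ on the first of these open sets and $0$ on the second.
\end{prop}

\begin{proof}
We may assume that $\{\varphi_\mu\ne\psi_\mu,\ \varphi_\mu\ne0\}$ has positive $|\mu|$-measure. Let $\lambda$ be the normalized restriction of $|\mu|$ to this set. Put $b=\|\varphi_\lambda-\psi_\lambda\|_{L^2(\lambda)}>0$ and $\varepsilon=b^2/8$. By Lemma \ref{char}(2), there is $\gamma$ with $\|\gamma\varphi_\lambda-1\|_{L^2(\lambda)}<\min(\varepsilon',b/2)$. Then $|\varphi(\gamma\lambda)-1|<\varepsilon'$, and
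\[
2|1-\psi(\gamma\lambda)|\ge\|\gamma\psi_\lambda-1\|_{L^2(\lambda)}^2>b^2/4 .
\]
The last assertion follows by applying the definition of a bump to the functional $\nu\mapsto\chi(\gamma\nu)$.
\end{proof}

\begin{cor}\label{eb}
Every self-coupling measure belongs to $\Dec M(G)$.
\end{cor}

\begin{proof}
Let $F\subset\mathbb C$ be closed and let $\varphi(\mu)\notin F$. For each $\psi\in\wh\mu^{-1}(F)$, one of the measures $\gamma k$ and $\delta_0-\gamma k$ has a transform which equals $1$ at $\varphi$ and vanishes near $\psi$. By compactness, a finite product of such transforms vanishes on $\wh\mu^{-1}(F)$. So this set is a hull.
\end{proof}

\section{A theorem of Minlos type}\label{s3}

In this section $\lambda$ is a fixed probability measure and $V(r)=V_\lambda(r)$. We assume:
\begin{equation}\tag{H}\label{H}
\text{for every $r>0$ there are $s>0$, $\nu\in M(G)$ with $\wh\nu=1$ on $V(s)$ and $\wh\nu=0$ on $\Gamma\setminus V(r)$.}
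\end{equation}
Each character in $V(r)$ is close to $1$ outside a set of small $\lambda$-measure. We show that under \eqref{H} one exceptional set serves for all of them.

\begin{thm}\label{minlos}
Assume \eqref{H}. For every $a>0$ there is $r>0$ such that
\[
\lambda\{x:\ |1-\gamma(x)|\le a\text{ for all }\gamma\in V(r)\}\ge1-a .
\]
\end{thm}

A conclusion of this kind is the content of the theorem of Minlos on nuclear spaces and of its extension to nuclear groups by Banaszczyk \cite{b}. Here no linear structure is available. Instead, we construct probability measures on $\Gamma$ which are concentrated where $d_\lambda$ is small and are almost invariant under finite subsets of $V(r)$. There are three stages. We first show that a random product of $m$ elements of $V(r)$ can be approximated using only $m(\log m)^{-9/8}$ units of entropy. We then show that approximation errors at different scales $m$ do not accumulate. Finally we add up the entropies along a geometric sequence of scales.

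\subsection{Kernels}

A \emph{random character} is a random element $w$ of $\Gamma$ with finitely many values. Its expectation $\E w$ is a function on $G$. Put $h(a)=a\log(2e/a)$. This function increases on $(0,1]$, and
\begin{equation}\label{binom}
\sum_{j\le am}\binom mj2^j\le e^{h(a)m}\qquad(0<a\le1).
\end{equation}

\begin{de}
A probability measure $\rho$ is an $r$-kernel if there are $\tau\in M(G)$ and a finite set $\Lambda\subset\Gamma$ such that $\|\tau-\rho\|\le1/8$ and $\wh\tau=0$ on $\Gamma\setminus\Lambda V(r)$. A set $A\subset\Gamma$ is $\theta$-small for a probability measure $\rho$ if there is a Borel set $E$ with $\rho(E)\ge1/2$ and $\int_E|1-u|^2d\rho\le\theta$ for all $u\in A$.
\end{de}

\begin{lem}\label{ker}
For all $r,\eta>0$ there are an $r$-kernel $\rho$ and $r'>0$ with $V(r')\subset V_\rho(\eta)$.
\end{lem}

\begin{proof}
Take $s,\nu$ from \eqref{H}, and put $C=\|\nu\|$ and $\nu_0=|\nu|/C$. Let $n\ge2$. If $f$ is a trigonometric polynomial with frequencies in $V(s/n)$, then $f(0)^n=\int f^nd\nu$. Hence $|f(0)|\le C^{1/n}\|f\|_{L^n(\nu_0)}$. The Hahn--Banach theorem gives a measure $k\ll\nu$ with $\|k\|\le C^{1/n}$ and $\wh k=1$ on $V(s/n)$. Since $k(G)=1$, the distance from $k$ to $\rho=|k|/\|k\|$ tends to $0$ as $n\to\infty$. Thus $V(s/n)\subset V_\rho(\eta)$ for large $n$. Finally, take $\tau=P\nu$ for a trigonometric polynomial $P$ which is close to $d\rho/d\nu$ in $L^1(|\nu|)$.
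\end{proof}

\begin{lem}\label{heavy}
Let $\rho$ be an $r$-kernel. There is $c\in(0,1)$ with the following property. Let $0<\theta\le1/32$, let $A$ be $\theta$-small for $\rho$, and let $w_1,\dots,w_m$ be independent random characters with values in $A\cup\{1\}$. Then there are $J\subset\{1,\dots,m\}$ with $|J|\ge(1-16\theta)m$ and $\gamma\in\Gamma$ such that
\[
\Prb\Bigl(\prod_{i\in J}w_i\in\gamma V(r)\Bigr)\ge c\,e^{-h(16\theta)m}.
\]
\end{lem}

\begin{proof}
Put $P_i=|\E w_i|^2$. Since $1-P_i\le\E|1-w_i|^2$, we have $\sum_i(1-P_i)\le4\theta m$ on a set of $\rho$-measure at least $1/4$. The function
\[
T=\sum_{|S|\le16\theta m}\ \prod_{i\in S}(1-P_i)\prod_{i\notin S}P_i
\]
takes values in $[0,1]$. By Markov's inequality it is at least $3/4$ on that set. Hence $|\int T\,d\tau|\ge3/16-1/8=1/16$.

By \eqref{binom}, $T$ is a sum with signs of at most $e^{h(16\theta)m}$ products $\prod_{i\in J}P_i$, each with $|J|\ge(1-16\theta)m$. If $W,W'$ are independent copies of $\prod_{i\in J}w_i$, then
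\[
\Bigl|\int\prod_{i\in J}P_i\,d\tau\Bigr|=\bigl|\E\,\wh\tau(W\overline{W'})\bigr|\le\|\tau\|\,|\Lambda|\max_\gamma\Prb\bigl(W\in\gamma V(r)\bigr).
\]
So we can take $c=1/(18|\Lambda|)$.
\end{proof}

\subsection{Covering random products}

Fix $\theta_0\in(0,1/900]$ with $h(16\theta_0)\le1/100$. The next lemma improves the precision from $\theta$ to $t$. The point is that, up to logarithms, the cost depends only on the ratio $\theta/t$. The proof combines random sampling in the spirit of \cite{cs}, a greedy argument of the kind used in \cite{kw}, and boosting \cite{fs}.

\begin{lem}\label{refine}
Let $\rho$ be an $r$-kernel and let $\rho'$ be a probability measure with $V(r)\subset V_{\rho'}(1/30)$. There are $C,t_0>0$ with the following property. Let $0<t\le\theta\le\theta_0$ and $t\le t_0$. Let $p$ be a finitely supported probability measure on a set which is $\theta$-small for $\rho$. Then there are a finite set $F\subset\Gamma$ and a set $A'$, which is $t$-small for $\rho'$, such that
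\[
p(FA')\ge1-t^3,\qquad\log|F|\le C\,\frac\theta t\,\log^3\frac1t .
\]
\end{lem}

\begin{proof}
Put $\eta=1/30$ and $n=\lceil160/t\rceil$. All constants below depend only on the constant $c$ of Lemma \ref{heavy}.

\emph{Step 1: sampling.} Let $u_1,\dots,u_n$ be independent with law $p$, and put $X=u_1\cdots u_n$. Apply Lemma \ref{heavy} with $m=2n$, and fix the values of all but $n$ of the factors indexed by $J$. We obtain $\gamma$ with
\[
\Prb\bigl(X\in\gamma V(r)\bigr)\ge e^{-M},\qquad M=2nh(16\theta)+\log(1/c).
\]
For points $x_1,\dots,x_N\in G$ put
\[
Y=\int|\gamma-X|^2d\rho',\qquad Y'=\frac1N\sum_{j=1}^N|\gamma(x_j)-X(x_j)|^2,\qquad\Omega=\{|Y-Y'|>\eta^2\}.
\]
Sample the points independently from $\rho'$. By Hoeffding's inequality, some choice of them satisfies $\Prb(\Omega)\le2\exp(-N\eta^4/8)$. So we can fix $N\le C(M+1)$ points for which $\Prb(\Omega)\le\eta^2e^{-M}/4$.

Divide the unit circle into at most $Cn$ arcs of length at most $\eta/n$. Partition the support of $p$ into \emph{cells} according to the arcs which contain $u(x_1),\dots,u(x_N)$. The logarithm of the number of cells is at most $C(\theta/t)\log^2(1/t)$. For a cell $B$ let $m_B=\E[u_1\mid u_1\in B]$, and let $B_i$ denote the cell of $u_i$.

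Consider the products of $n$ cells which contain a point of $\{X\in\gamma V(r)\}\setminus\Omega$ and on which $\Omega$ has conditional probability at most $\eta^2$. Their total probability is at least $e^{-M}/2$. At one point of such a product $Y'\le2\eta^2$, and $\sqrt{Y'}$ varies on it by at most $\eta$. Hence $Y\le7\eta^2$ on the part outside $\Omega$, and the conditional expectation of $Y$ is at most $11\eta^2$. Since $Y=2-2\re\int\overline\gamma X\,d\rho'$, we conclude that
\begin{equation}\label{box}
\Prb\Bigl(\int f_n\,d\rho'\ge0.99\Bigr)\ge\tfrac12e^{-M},\qquad\text{where } f_i=\prod_{j\le i}|m_{B_j}| .
\end{equation}

\emph{Step 2: a common weight.} We claim that there is a Borel function $0\le f\le1$ with $\int f\,d\rho'\ge0.99$ for which the cells satisfying
\begin{equation}\label{cell}
\int f\,(1-|m_B|^2)\,d\rho'\le1/n
\end{equation}
have total $p$-measure at least $0.9$. Suppose not. Call $i$ a \emph{drop} if \eqref{cell} fails for $f=f_{i-1}$ and $B=B_i$, and let $Z$ be the number of drops. As long as $\int f_{i-1}\,d\rho'\ge0.99$, a drop has conditional probability at least $0.1$. So the expectation of $e^{-Z}$ over the event in \eqref{box} is at most $(1-0.1(1-e^{-1}))^n\le e^{-0.06n}$. Each drop lowers the integral by more than $1/(2n)$, so $Z\le0.02n$ on that event. Its probability is therefore at most $e^{-0.04n}$. Since $M\le0.02n+\log(1/c)$, this contradicts \eqref{box} if $t_0$ is small enough.

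The function $1-|m_B|^2$ is the conditional variance of $u_1$ on $B$. By Markov's inequality there is a set $S$ with $p(S)\ge0.8$ such that $\int f|u-m_B|^2d\rho'\le10/n$ whenever $u\in S\cap B$. Thus
\begin{equation}\label{close}
\int f\,|u-u'|^2d\rho'\le t/4\qquad\text{if $u,u'\in S$ lie in the same cell.}
\end{equation}

\emph{Step 3: boosting.} Perform Steps 1 and 2 for $R=\lceil14\log(1/t)\rceil$ rounds, starting with the weights $p(u)$. In round $j$ use the normalized current weights. This gives a partition, a function $f^{(j)}$ and a set $S_j$. Then divide the weights on $S_j$ by $4$.

Each round multiplies the total weight by at most $0.4$. An element $u$ which lies in fewer than $R/2$ of the sets $S_j$ has final weight at least $2^{-R}p(u)$. So these elements have total $p$-measure at most $0.8^R\le t^3$. Classify the other elements by their cells in all rounds and by the set $I=\{j:u\in S_j\}$. Let $F$ contain one element of each class. It satisfies the required bound.

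The set $E'=\{\sum_jf^{(j)}\ge3R/4\}$ has $\rho'$-measure at least $0.96$. On it we have $\sum_{j\in I}f^{(j)}\ge R/4$ whenever $|I|\ge R/2$. By \eqref{close}, any two elements of one class satisfy $\int_{E'}|u-u'|^2d\rho'\le t$. So we can take $A'=\{w:\int_{E'}|1-w|^2d\rho'\le t\}$.
\end{proof}

From now on, the letter $\epsilon$ with subscripts denotes independent random variables, each uniform on $\{0,1\}$.

\begin{lem}\label{cube}
For every $r>0$ there is $r'>0$ such that the following holds for all sufficiently large $m$. If $u_1,\dots,u_m\in V(r')$, then there is $F\subset\Gamma$ with
\[
\log|F|\le m(\log m)^{-9/8},\qquad\Prb\Bigl(\prod_{i=1}^mu_i^{\epsilon_i}\in F\,V(r)\Bigr)\ge1-\frac1m .
\]
\end{lem}

\begin{proof}
Put $r_0=r$. For $j=0,1,2,3$ use Lemma \ref{ker} to choose an $r_j$-kernel $\rho_j$ and $r_{j+1}>0$ with $V(r_{j+1})\subset V_{\rho_j}(\sqrt{\theta_0})$. Let $r'=r_4$. Then $V(r')$ is $\theta_0$-small for $\rho_3$.

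Put $s=(\log m)^{-4/5}$. Apply Lemma \ref{refine} three times, with $(\rho,\rho',\theta,t)$ equal to
\[
(\rho_3,\rho_2,\theta_0,s),\qquad(\rho_2,\rho_1,s,s^2),\qquad(\rho_1,\rho_0,s^2,s^3).
\]
The first time $p$ is the empirical distribution of the $u_i$. Afterwards it is the empirical distribution of the small factors produced by the preceding application. Outside at most $3s^3m$ exceptional indices we get $u_i=c_iw_i$. Here the $w_i$ lie in a set which is $s^3$-small for $\rho_0$, and the $c_i$ lie in a set $F_0$ with
\[
\log|F_0|\le Cs^{-1}\log^3(1/s)\le\tfrac12\log m .
\]
Put $w_i=1$ at the exceptional indices, and let $a=(\log m)^{-7/6}$. Apply Lemma \ref{heavy} to the $w_i^{\epsilon_i}$ and require in addition that $\epsilon_i=0$ for $i\notin J$. We find $\gamma$ such that the set $B=\{\epsilon:\prod_iw_i^{\epsilon_i}\in\gamma V(r)\}$ has probability at least
\[
2^{-16s^3m}\,c\,e^{-h(16s^3)m}\ge e^{-a^2m}.
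\]
The last inequality holds for large $m$ because $12/5>7/3$.

By the bounded differences inequality \cite{mc}, the Hamming distance to $B$ deviates from its mean by $y$ in a given direction with probability at most $e^{-2y^2/m}$. Hence its mean is at most $am$, and it is at most $2am$ with probability at least $1-e^{-2a^2m}\ge1-1/m$. On this event $\prod_iw_i^{\epsilon_i}$ lies in one of at most $e^{h(2a)m}$ translates of $V(r)$, by \eqref{binom}.

The product of the $c_i^{\epsilon_i}$ has at most $(m+1)^{\sqrt m}$ values. The product of the exceptional factors has at most $2^{3s^3m}$ values. Since $7/6>9/8$, the lemma follows.
\end{proof}

\subsection{Combining the scales}

In the next lemma it is essential that the bound does not depend on the number of factors. This is a consequence of the exact vanishing of $\wh\tau$.

\begin{lem}\label{scales}
Let $\rho$ be an $r$-kernel. The following holds for all sufficiently large $l_0$ and all $L\ge l_0$. Let $\xi_l$, $l_0\le l\le L$, be random characters such that $P_l=\E\xi_l$ is non-negative,
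\[
\int P_l\,d\rho\ge\frac34,\qquad\text{and}\qquad\E\Bigl|\re\int(\xi_l-P_l)g\,d\lambda\Bigr|\le2\cdot12^{-l}\quad\text{for all Borel $g$ with }|g|\le1 .
\]
Then $\int\prod_lP_l\,d\lambda\ge1-2r^2$.
\end{lem}

\begin{proof}
Put $g_l=\prod_{j>l}P_j$ for $l_0-1\le l\le L$, and $b_l=\int(g_l-g_{l-1})\,d\lambda\ge0$. Suppose that $b=\sum_lb_l=1-\int\prod_lP_l\,d\lambda$ exceeds $2r^2$.

For a sequence $y=(y_l)$ of zeros and ones let $T_y=\prod_lP_l^{y_l}(1-P_l)^{1-y_l}$. Let $\mathcal Y$ be the set of $y$ with $\sum_ly_lb_l\ge b/2$. The numbers $\int T_y\,d\rho$ form a probability distribution under which $\sum_l(1-y_l)b_l$ has mean at most $b/4$. So $\mathcal Y$ has probability at least $1/2$. As $0\le\sum_{y\in\mathcal Y}T_y\le1$, this gives
\begin{equation}\label{low}
\Bigl|\sum_{y\in\mathcal Y}\int T_y\,d\tau\Bigr|\ge\frac38 .
\end{equation}

Let $q_l^1$ be the law of $\xi_l$, and let $q_l^0=\delta_1-q_l^1$, where $\delta_1$ is the unit mass at the trivial character. Then
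\begin{equation}\label{expand}
\int T_y\,d\tau=\int\wh\tau(\gamma_{l_0}\cdots\gamma_L)\,\prod_ldq_l^{y_l}(\gamma_l).
\end{equation}
For $\chi\in\Lambda$ and $l_0-1\le l\le L$ put
\[
\Psi_l^\chi=\int\bigl(1-\re(\overline\chi\gamma_{l_0}\cdots\gamma_l)\bigr)\,g_l\,d\lambda\ \ge0 .
\]
Call $l$ \emph{exceptional} if $\Psi^\chi_l<\Psi^\chi_{l-1}+y_lb_l-2^{-l}$ for some $\chi\in\Lambda$. This depends only on $y_l$ and on the $\gamma_j$ with $j\le l$. If $y\in\mathcal Y$ and no index is exceptional, then for every $\chi\in\Lambda$
\[
\tfrac12d_\lambda(\overline\chi\gamma_{l_0}\cdots\gamma_L)^2=\Psi_L^\chi>r^2-2^{1-l_0}\ge\tfrac12r^2 .
\]
In that case the integrand in \eqref{expand} vanishes. We may therefore split the integral according to the first exceptional index $l$.

Fix the $\gamma_j$ with $j<l$. If $\gamma_l$ has law $q_l^1$, then $\Psi_l^\chi$ has mean $\Psi^\chi_{l-1}+b_l$. By our assumption and Markov's inequality, $l$ is exceptional with probability at most $2|\Lambda|6^{-l}$. If $y_l=0$ and $\gamma_l=1$, then $l$ is not exceptional, since $g_l\ge g_{l-1}$. Thus, for both values of $y_l$, the exceptional $\gamma_l$ have $|q_l^{y_l}|$-measure at most $2|\Lambda|6^{-l}$.

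We integrate over the $\gamma_j$ with $j>l$ before taking absolute values. The result has modulus at most $\int\prod_{j>l}P_j^{y_j}(1-P_j)^{1-y_j}\,d|\tau|$, and the sum of these bounds over $(y_j)_{j>l}$ is $\|\tau\|$. Each index $j<l$ contributes a factor $\|q_j^0\|+\|q_j^1\|\le3$. Altogether,
\[
\sum_{y\in\mathcal Y}\Bigl|\int T_y\,d\tau\Bigr|\le\sum_{l\ge l_0}3^l\cdot4|\Lambda|6^{-l}\|\tau\|=8|\Lambda|\,\|\tau\|\,2^{-l_0}.
\]
For large $l_0$ this contradicts \eqref{low}.
\end{proof}

The second assumption of Lemma \ref{scales} will come from the usual energy increment argument. Let $X$ be a random character. For an event $B$ of positive probability put $m_B=\E[X\mid B]$. Call $B$ \emph{$\kappa$-uniform} if
\[
\E\Bigl[\,\Bigl|\re\int(X-m_B)g\,d\lambda\Bigr|\ \Big|\ B\Bigr]\le\kappa\qquad\text{for all Borel $g$ with }|g|\le1 .
\]

\begin{lem}\label{unif}
Every finite partition of the probability space has a refinement, with at most $2^{\kappa^{-3}}$ times as many parts, in which the parts that are not $\kappa$-uniform have total probability at most $\kappa$. If $B$ is $\kappa$-uniform and $X',X''$ are independent copies of $X$ conditioned on $B$, then $\xi=X'\overline{X''}$ satisfies $\E\xi=|m_B|^2$ and $\E|\re\int(\xi-\E\xi)g\,d\lambda|\le2\kappa$ whenever $|g|\le1$.
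\end{lem}

\begin{proof}
Split every non-uniform part in two according to the sign of $\re\int(X-m_B)g\,d\lambda$, where $g$ witnesses the non-uniformity. If these parts have total probability greater than $\kappa$, this increases $\sum_B\Prb(B)\|m_B\|^2_{L^2(\lambda)}$ by more than $\kappa^3$. The sum never exceeds $1$, so the process stops after at most $\kappa^{-3}$ rounds. For the second statement, write $\xi-|m_B|^2=(X'-m_B)\overline{X''}+m_B\overline{(X''-m_B)}$.
\end{proof}

We now assemble the pieces. The passage from small entropy increments to almost invariance follows an idea of Kaimanovich and Vershik \cite{kv}. The letters $H$ and $I$ denote Shannon entropy and mutual information.

\begin{proof}[Proof of Theorem \ref{minlos}]
We prove the theorem with $6a$ in place of $a$.

\emph{Step 1: parameters.} Choose $r$ with $2r^2\le a$. By Lemma \ref{ker} there are an $r$-kernel $\rho$ and $r_1>0$ with $V(2r_1)\subset V_\rho(1/2)$. Let $r_2$ be given by Lemma \ref{cube} for $r_1$. Put $m_l=10^{4l}$. Fix $l_0$ so large that Lemma \ref{scales} applies, Lemma \ref{cube} applies to $m_l$ for all $l\ge l_0$, and
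\[
\sum_{l\ge l_0}\bigl(m_l^{-1}+12^{-l}\bigr)\le a,\qquad10^4\sum_{l\ge l_0}l^{-9/8}\le\frac{a^2}{16},\qquad
1+\frac{m_l}{(\log m_l)^{9/8}}+12^{3l}\le\frac{m_l}{l^{9/8}}\quad(l\ge l_0).
\]
Choose $0<r_3\le r_2$ with $m_{l_0-1}r_3^2\le a$. We shall show that $V(r_3)$ has the required property.

Let $U\subset V(r_3)$ be finite and let $p$ be a probability measure on $U$. For a large $L$ put
\[
X_l=\prod_{i=1}^{m_l}u_{l,i}^{\epsilon_{l,i}}\quad(l_0\le l\le L),\qquad Z_k=\prod_{i=1}^ku_i^{\epsilon_i}\quad(k\ge0).
\]
Here all the variables are independent and all the $u$'s have law $p$. Let $\mathcal U$ denote the collection of all the $u$'s.

Given $(u_{l,i})_i$, we partition the cube of values of $(\epsilon_{l,i})_i$. First use Lemma \ref{cube}, with one part for each translate of $V(r_1)$ and one part for the remainder. Then refine by Lemma \ref{unif} with $X=X_l$ and $\kappa=12^{-l}$. Let $Q_l$ be the part which contains $(\epsilon_{l,i})_i$. Then
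\begin{equation}\label{HQ}
H(Q_l\mid\mathcal U)\le m_l\,l^{-9/8}.
\end{equation}
Call $Q_l$ \emph{good} if it is $12^{-l}$-uniform and $X_l$ maps it into a single translate of $V(r_1)$. With probability at least $1-a$, all the $Q_l$ are good.

\emph{Step 2: entropy increments.} For $l_0\le l\le L+1$ put
\[
H_l(k)=H(Z_kX_l\cdots X_L\mid\mathcal U,Q_l,\dots,Q_L),\qquad D_l(k)=H_l(k+1)-H_l(k).
\]
By symmetry, $D_l(k)=I(\epsilon_1;Z_{k+1}X_l\cdots X_L\mid\mathcal U,Q_l,\dots,Q_L)$. The data processing inequality shows that $D_l(k)$ is non-increasing in $k$. The product $Z_kX_l$ is a copy of $Z_{k+m_l}$, so for $l\le L$
\[
H_{l+1}(k+m_l)-H(Q_l\mid\mathcal U)\le H_l(k)\le H_{l+1}(k+m_l).
\]
Consequently,
\[
kD_l(k)\le H_l(k)-H_l(0)\le kD_{l+1}(m_l)+H(Q_l\mid\mathcal U).
\]
With $k=m_{l-1}$ and \eqref{HQ}, this reads $D_l(m_{l-1})\le D_{l+1}(m_l)+10^4l^{-9/8}$. Moreover, $Z_k$ has at most $(k+1)^{|U|}$ values. Hence $D_{L+1}(m_L)\le|U|\log(m_L+1)/m_L$, which is at most $a^2/16$ for large $L$. Summing over $l$ we obtain
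\begin{equation}\label{D}
D_{l_0}(k)\le a^2/8,\qquad\text{where from now on }k=m_{l_0-1}.
\end{equation}

\emph{Step 3: an almost invariant measure.} Let $f$ be the conditional law of $Z_kX_{l_0}\cdots X_L$ given $\mathcal U$ and all the $Q_l$. It is a random probability measure on $\Gamma$, independent of $u_{k+1}$. Write $f_u$ for its translate by $u$, and put $\check f(x)=\sum_\gamma f(\gamma)\gamma(x)$.

By Pinsker's inequality, the mutual information between a fair bit and a sample drawn from $f$ or $f_u$ according to that bit is at least $\|f_u-f\|_1^2/8$. So \eqref{D} gives
\[
\E\sum_{u\in U}p(u)\|f_u-f\|_1\le a .
\]
By conditional independence,
\[
|\check f|^2=\prod_{i\le k}\Bigl(1-\frac{|1-u_i|^2}4\Bigr)\prod_{l=l_0}^LP_l,\qquad P_l=\bigl|\E[X_l\mid\mathcal U,Q_l]\bigr|^2 .
\]
The first product has $\lambda$-integral at least $1-kr_3^2\ge1-a$. Suppose that all the $Q_l$ are good. By Lemma \ref{unif}, $P_l$ is the mean of a random character $\xi_l$ which satisfies the second assumption of Lemma \ref{scales}. This character takes values in $V(2r_1)$, so $\int P_l\,d\rho\ge7/8$. Hence $\int\prod_lP_l\,d\lambda\ge1-a$. Taking expectations, we get $\E\int|\check f|^2d\lambda\ge1-3a$.

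Let $\mathcal F$ be the convex set of finitely supported probability measures $q$ on $\Gamma$ with $\check q\ge0$ and $\int\check q\,d\lambda\ge1-3a$. Let $q$ be the expectation of the convolution of $f$ with its reflection. We have shown that $q\in\mathcal F$ and $\sum_up(u)\|q_u-q\|_1\le a$.

\emph{Step 4: conclusion.} Such a $q$ exists for every $p$, and each function $q\mapsto\|q_u-q\|_1$ is convex. The separation theorem in $\mathbb R^U$ therefore gives a single $q\in\mathcal F$ with $\|q_u-q\|_1\le2a$ for all $u\in U$. It follows that $|1-u(x)|\,\check q(x)\le2a$ for all $u\in U$ and $x\in G$. Since $\lambda\{\check q\ge1/2\}\ge1-6a$, the closed set
\[
\{x:\ |1-u(x)|\le4a\text{ for all }u\in U\}
\]
has measure at least $1-6a$. These sets decrease as the finite set $U\subset V(r_3)$ grows. As $\lambda$ is regular, their intersection also has measure at least $1-6a$.
\end{proof}

\section{The Apostol algebra}\label{s4}

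The two theorems of this section finish the proof of Theorem \ref{main}. We write $D=\Dec M(G)$ and return to the notation of Section \ref{s2}.

\begin{thm}\label{be}
Every measure in $D$ is self-coupling.
\end{thm}

\begin{proof}
Since $D$ is an $L$-subspace, it suffices to show that a probability measure $\lambda\in D$ is carried by $K(\lambda)$. By Proposition \ref{basic}(3), for each $r>0$ there is a measure $\nu_r$ with
\[
\psi(\nu_r)=1\ \text{ if }\re\psi(\lambda)\ge1-r^2/8,\qquad\psi(\nu_r)=0\ \text{ if }\re\psi(\lambda)\le1-r^2/2 .
\]
Then $\wh\nu_r=1$ on $V_\lambda(r/2)$ and $\wh\nu_r=0$ on $\Gamma\setminus V_\lambda(r)$. So \eqref{H} holds, and $\nu_{r/2}\ast\nu_r=\nu_{r/2}$.

The spectral radius of $\omega=\pi_N\ast(\delta_0-\nu_{r/2})$ is at most $e^{-Nr^2/32}\|\delta_0-\nu_{r/2}\|$, which is less than $1$ for large $N$. Since $\pi_{nN}\ast(\delta_0-\nu_r)=\omega^n\ast(\delta_0-\nu_r)$, we obtain
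\begin{equation}\label{absorb}
\|\pi_t-\pi_t\ast\nu_r\|\to0\qquad(t\to\infty).
\end{equation}

Let $a>0$ be small enough for \eqref{wd} to hold with $\varepsilon=1$. Take $r$ from Theorem \ref{minlos}. For all $x$ in a set of measure at least $1-a$, comparison of Fourier--Stieltjes transforms gives
\[
(\delta_0-\delta_x)\ast\nu_r=\Bigl(\sum_nc_n\delta_{nx}\Bigr)\ast\nu_r .
\]
Convolve with $\pi_t$ and use \eqref{absorb}. We get $\lim_te_t(x)\le1$, so $x\in K(\lambda)$ by Lemma \ref{zt}. It remains to let $a\to0$.
\end{proof}

To prove that $D$ is regular we must find the bumps inside $D$.

\begin{lem}\label{inD}
Every probability measure $\lambda\in D$ has bumps of every width which belong to $D$.
\end{lem}

\begin{proof}
By Theorem \ref{be}, $\lambda$ is carried by $K(\lambda)$. In view of Proposition \ref{bump}, it is enough to find, for a given $r>0$, a probability measure $\kappa\in D$ carried by $K(\lambda)$ with $\wh\kappa=0$ on $\Gamma\setminus V_\lambda(r)$. We may assume that $r\le1$.

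Choose $t$ such that $E=\{e_t\le1/4\}$ satisfies $\lambda(G\setminus E)\le r^2/8$. Let $\lambda'=\lambda_E/\lambda(E)$. Then $V_{\lambda'}(r/2)\subset V_\lambda(r)$. Let $Z$ be the set of $\psi\in\triangle$ for which $\psi_{\lambda'}$ vanishes on a set of positive $\lambda'$-measure. Let $J$ be the ideal of measures annihilated by all $\psi\in Z$. It is an $L$-subspace by Fact \ref{L}.

If $\psi\in Z$, then $\psi(\beta)=0$ for some probability measure $\beta\ll\lambda'$. By \eqref{inv}, $|\psi(\pi_t)|\le1/4$. Thus $\psi(\lambda)$ stays away from $1$ for $\psi\in Z$. Lemma \ref{pos} and Proposition \ref{bump}(1) now give a probability measure $\rho_0\in J$ carried by $K(\lambda)$. By \eqref{inv}, the measures $\pi_s\in D$ and $\rho_0\ast\pi_s\in J$ are not mutually singular for large $s$. Let $\nu$ be their minimum, normalized to be a probability measure. Then $\nu\in D\cap J$, and $\nu$ is carried by the group $K(\lambda)$.

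The measure $\lambda'$ is carried by $K(\lambda')$. So Lemma \ref{pos} gives a probability measure $\rho$, carried by $K(\lambda')\subset K(\lambda)$, with $\wh\rho=0$ on $\Gamma\setminus V_{\lambda'}(r/2)$. Put $\kappa=\rho\ast\nu$. We only need to check that $\kappa\in D$.

If $\psi(\nu)=0$, then $\psi(\kappa)=0$. Otherwise $\psi\notin Z$, and Lemma \ref{char}(1) applied to $\lambda'$ gives
\[
\psi(\kappa)=\psi(\nu)\int\psi(\delta_x)\,d\rho(x).
\]
The measure $\nu$ belongs to $D$, and so do all the $\delta_x$, being self-coupling. Hence $\psi(\kappa)$ depends only on the restriction of $\psi$ to $D$. By Proposition \ref{basic}(1), $\kappa\in D$.
\end{proof}

\begin{thm}
The algebra $D$ is regular. Consequently $\Dec M(G)=\Reg M(G)$.
\end{thm}

\begin{proof}
We first check that every character of $D$ is the restriction of an element of $\triangle$. By condition (d), $D$ is closed under the involution and its elements have natural spectra. So its Hermitian elements have real spectra, and $\varphi(\widetilde\mu)=\overline{\varphi(\mu)}$ for $\mu\in D$ and $\varphi\in\triangle$. If a character of $D$ were not a restriction, its kernel would contain measures $\mu_1,\dots,\mu_n$ with no common zero on $\triangle$. Then $\sum_j\mu_j\ast\widetilde\mu_j$ would lie in the kernel and be invertible in $M(G)$, hence in $D$. This is impossible.

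Now take two distinct characters of $D$. They extend to $\varphi,\psi\in\triangle$ with $\varphi(\mu)\ne\psi(\mu)$ for some $\mu\in D$. By Theorem \ref{be} we may apply Proposition \ref{sep}, and by Lemma \ref{inD} we may take the bump $k$ in $D$. Then $\gamma k$ and $\gamma\lambda$ belong to $D$. So $D$ contains an element whose transform equals $1$ near one of the two characters and $0$ near the other, in the Gelfand space of $D$. The compactness argument of Corollary \ref{eb} shows that every closed subset of this space is a hull.
\end{proof}

\section{The circle and the real line}\label{s5}

Condition (e) can be verified directly, without any information on the Gelfand space. We illustrate this on $\mathbb R$ and $\mathbb T=\mathbb R/\mathbb Z$. The measure below is an average along a chain of measures, in the spirit of the examples of Izuchi \cite{i} and Parreau \cite{p}.

Put $N_j=4^{1+2+\dots+j}$. For $0\le t\le1$ let $\mu_t$ be the law of $\sum_{j\ge1}\zeta_j/N_j$, where the digits $\zeta_j$ are independent and uniform on $\{0,1,\dots,\lfloor2^{jt}\rfloor\}$. Let $E_t$ be the support of $\mu_t$, and put $\mu=\int_0^1\mu_t\,dt$.

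\begin{thm}
Let $G=\mathbb R$ or $G=\mathbb T$. The measure $\mu$ belongs to $\Reg M(G)$ but not to $M_d(G)+M_0(G)$, and all its convolution powers are singular.
\end{thm}

\begin{proof}
Let $s<s'\le t$. If $x,x'\in E_s$ have the same first $n$ digits, then
\[
\|\delta_x\ast\mu_t-\delta_{x'}\ast\mu_t\|\le2\sum_{j>n}2^{j(s-s')}.
\]
So $x\mapsto\delta_x\ast\beta$ is norm continuous on $E_s$ for $\beta=\int_{s'}^1\mu_t\,dt$. By Fact \ref{L}, the same holds for every measure which is absolutely continuous with respect to this one.

Let $E$ be compact with $\lambda=\mu_E\ne0$. Choose $s<s'$ such that both $\alpha=\int_0^s(\mu_t)_E\,dt$ and $\beta=\int_{s'}^1(\mu_t)_E\,dt$ are non-zero. Take $x$ in the support of $\alpha$, which lies in $E\cap E_s$. If $\alpha'$ is the normalized restriction of $\alpha$ to a small neighbourhood of $x$, then $\|\alpha'\ast\beta-\delta_x\ast\beta\|<\|\beta\|$. Hence $\delta_x\ast\lambda\not\perp\lambda^2$. So $\mu$ is self-coupling, and $\mu\in\Reg M(G)$ by Theorem \ref{main}.

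The measure $\mu$ is continuous, and so are all measures in $M_0(G)$. Since $\int e^{2\pi iN_jx}\,d\mu(x)\to1$, it follows that $\mu\notin M_d(G)+M_0(G)$. Finally, for each $l$ the support of $\mu^n$ is covered by $\prod_{j\le l}(n2^j+1)$ intervals of length $n/N_l$. It is therefore a null set.
\end{proof}

The same covering argument shows that $\mu\ast\widetilde\mu$ has singular powers. Its spectrum is natural and hence real. It is thus a Parreau measure in the sense of \cite[Section 4]{ow2}, and its convolution operator is decomposable.

\section{Concluding remarks}

Theorem \ref{main} describes the measures for which Wiener's lemma holds on every subset of $\Gamma$. It does not describe all measures with a natural spectrum, which form a strictly larger set when $G$ is not discrete. Between the two lies the class of measures $\mu$ such that every $\nu\ll\mu$ has a natural spectrum. Our argument does not reach this class, since it starts from the exact cut-off functions in \eqref{H}.

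The equality of $\Reg M(G)$ and $\Dec M(G)$ was obtained by passing through the condition of Definition \ref{def}, and the proof uses the commutativity of $G$ throughout. Both algebras are also defined for the Fourier--Stieltjes algebra $B(H)$ of an arbitrary locally compact group $H$, which leads to the following question.

\begin{prob}
Is $\Reg B(H)=\Dec B(H)$ for every locally compact group $H$?
\end{prob}

\end{document}
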